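\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\V{\mathcal{V}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\dist{\operatorname{dist}}
\def\e{\epsilon}
\def\a{\alpha}

\begin{document}

\title[Optimal criteria of conformality]
{Growth of periodic data and optimal criteria of conformality for linear cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalinin and Sadovskaya proved that a H\"older linear cocycle over a transitive Anosov diffeomorphism is conformal if its quasiconformal distortion at periodic points is uniformly bounded. We find how much growth can be allowed. It suffices that the distortion at points of period $n$ is $o(n^2)$. It also suffices that all powers of the return maps at points of minimal period $n$ have distortion $o(n^4)$. Neither $o$ can be replaced by $O$. Further, for every H\"older linear cocycle the largest distortion of the $n$-th iterate is attained, up to a constant factor, at a point of period $n$. It grows either exponentially or exactly as $n^{2k}$, where $k$ is determined by a shortest invariant flag of a certain type.
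\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transitive $C^2$ Anosov diffeomorphism of a compact connected manifold $\M$, and let $F:\E\to\E$ be a H\"older continuous linear cocycle over $f$ with $d$-dimensional fibers. In rigidity problems one often knows the return maps $F^n_p$ at periodic points and needs a Riemannian metric in which $F$ is conformal or isometric. We write
$$
K_F(x,n)=\|F^n_x\|\cdot\|(F^n_x)^{-1}\|,\qquad
\|F^n_x\|_\pm=\max\{\|F^n_x\|,\|(F^n_x)^{-1}\|\},
$$
and denote by $n_p$ the minimal period of a periodic point $p$.

Kalinin and Sadovskaya \cite[Theorem 1.1]{KS10} proved that if $K_F(p,n)\le C_{per}$ whenever $f^np=p$, then $F$ is conformal in a H\"older metric. Likewise, a uniform bound on $\|F^n_p\|_\pm$ makes $F$ isometric. They also showed that $C_{per}$ may depend on $p$ in an arbitrary way if $d=2$, but not if $d\ge3$. Our main theorem determines how far the uniform bound can be relaxed.

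\begin{theorem}\label{main}
For a H\"older continuous linear cocycle $F$ over $f$, the following are equivalent.
\begin{itemize}
\item[(a)] $F$ is conformal in some H\"older continuous Riemannian metric.
\item[(b)] $\displaystyle\liminf_{n\to\infty}\, n^{-2}\max_{f^np=p}K_F(p,n)=0$.
\item[(c)] There are numbers $C_{per}(p)<\infty$ such that $K_F(p,n)\le C_{per}(p)$ whenever $f^np=p$, and $C_{per}(p)=o(n_p^4)$ as $n_p\to\infty$.
\item[(d)] For each periodic point $p$ there is an isomorphism $C_p:\R^d\to\E_p$ such that $C_p^{-1}F^{n_p}_pC_p$ is conformal, and $\|C_p\|\cdot\|C_p^{-1}\|=o(n_p^2)$.
\end{itemize}
Similarly, $F$ is isometric in some H\"older continuous metric if and only if any one of the following holds.
\begin{itemize}
\item[(b$'$)] $\displaystyle\liminf_{n\to\infty}\, n^{-1}\max_{f^np=p}\|F^n_p\|_\pm=0$.
\item[(c$'$)] $\|F^n_p\|_\pm\le C'_{per}(p)<\infty$ whenever $f^np=p$, and $C'_{per}(p)=o(n_p^2)$.
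\item[(d$'$)] Condition {\rm(d)} holds with ``orthogonal'' in place of ``conformal''.
\end{itemize}
\end{theorem}

All these rates are optimal.

\begin{proposition}\label{example}
For every such $f$ and every $d\ge3$ there is a smooth $GL(d,\R)$-valued cocycle $F$ which is not conformal in any continuous metric, while $\|F^n_x\|_\pm=O(n)$ and
$$
F^{n_p}_p=C_pB^{n_p}C_p^{-1},\qquad \|C_p\|\cdot\|C_p^{-1}\|=O(n_p^2),
$$
for a fixed orthogonal matrix $B$. In particular, one can take $C_{per}(p)=O(n_p^4)$ and $C'_{per}(p)=O(n_p^2)$.
\end{proposition}

For $d=2$, a constant Jordan block shows optimality of (b) and (b$'$). Proposition \ref{example} is a quantitative version of the examples in \cite[Proposition 1.2]{KS10} and in de la Llave's appendix to \cite{GKS}.

Criterion (b) is the first case of a result which makes no assumption on the periodic data and needs no fiber bunching. We call a flag of H\"older invariant sub-bundles
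\begin{equation}\label{flag}
0=\E^{-1}\subsetneq\E^0\subsetneq\dots\subsetneq\E^k=\E
\end{equation}
an \emph{isometric flag} if, for one positive H\"older function $\phi$, the cocycle $\phi F$ preserves a H\"older metric on every factor $\E^i/\E^{i-1}$. The least possible $k$ is the \emph{depth} of $F$. Thus depth zero means conformality. We write $a_n\asymp b_n$ if $a_n/b_n$ is bounded away from $0$ and $\infty$ for all large $n$.

\begin{theorem}\label{growth}
For every H\"older continuous linear cocycle $F$ over $f$,
$$
\max_{f^np=p}K_F(p,n)\;\asymp\;\max_{x\in\M}K_F(x,n).
$$
If $F$ has no isometric flag, both sides grow exponentially. Otherwise both sides are $\asymp n^{2k}$, where $k\le d-1$ is the depth of $F$.
\end{theorem}

Earlier general estimates of a cocycle by its periodic data lose a factor $e^{\e n}$, see \cite{K,KS10,KSa}. The case of bounded data was extended to Banach cocycles in \cite{KSb}. For cocycles with one exponent at each periodic point, the existence of an isometric flag and the upper bound $Cn^{2k}$ are due to Kalinin and Sadovskaya \cite{KS13}. What is new in Theorem \ref{growth} is the comparison without loss and the matching lower bound. A prototype of the lower bound for $k=1$ is the result of Breuillard and Fujiwara \cite[Proposition 9.3]{BF} that a finite set of Euclidean isometries without a common fixed point has a linear rate of escape. For the norm alone, with no control of the inverse, intermediate rates of growth do occur \cite{MV,VM}.

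The uniform bound from \cite{KS10} is still used in recent work on rigidity. The following statement is proved in \cite[Theorem 1.6(ii)]{KS26} when $C_p^{\pm1}$ are uniformly bounded. Theorem \ref{main} extends it to the rate that is optimal by Proposition~\ref{example}.

\begin{corollary}\label{rigidity}
Let $B\in GL(d,\R)$ be diagonalizable over $\C$. Suppose that $F^{n_p}_p=C_pB^{n_p}C_p^{-1}$ for all periodic points $p$, with $\|C_p\|\cdot\|C_p^{-1}\|=o(n_p^2)$. Then $F$ is H\"older cohomologous to the constant cocycle $B$.
\end{corollary}

Section \ref{properties} states the three propositions behind these results. Section \ref{prelim} collects notation and known facts, and Section \ref{proofs} contains the proofs.

\section{Growth properties of cocycles}\label{properties}

\noindent{\bf Standing assumptions.} {\em The manifold $\M$ is compact and connected, $f$ is a transitive $C^2$ Anosov diffeomorphism of $\M$, and $F$ is a H\"older linear cocycle over $f$ on a H\"older vector bundle $\E$ of finite rank $d$.}
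\vskip.1cm

The first proposition holds for all cocycles.

\begin{proposition}\label{compare}
We have $\;\max_{f^np=p}\|F^n_p\|\asymp\max_{x\in\M}\|F^n_x\|$. The same holds for $K_F(\cdot,n)$ and for $\|F^n_\cdot\|_\pm$.
\end{proposition}

We say that $F$ has \emph{one exponent} if, for each periodic point $p$, all eigenvalues of $F^{n_p}_p$ have the same modulus. By \cite{KS13} this is equivalent to the existence of an isometric flag.

\begin{proposition}\label{degree}
If $F$ has one exponent and depth $k$, then $\max_xK_F(x,n)\asymp n^{2k}$.
\end{proposition}

The last proposition accounts for the fourth power in Theorem \ref{main}(c). Its proof produces return maps of period $n$ that have a shear of size $n$ and rotate this shear by only $O(1/n)$. The shear then accumulates over a number of returns comparable to $n$.

\begin{proposition}\label{resonance}
Suppose that $F$ has one exponent and positive depth. Then there is $c>0$ such that for infinitely many $n$ there exist $p=f^np$ and $j\ge1$ with $K_F(p,jn)\ge cn^4$.
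\end{proposition}

\section{Preliminaries}\label{prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Linear cocycles}\label{known}
A linear cocycle over $f$ is a family of isomorphisms $F_x:\E_x\to\E_{fx}$, and $F^n_x=F_{f^{n-1}x}\cdots F_x$. H\"older continuity is understood in local trivializations, and norms refer to a fixed H\"older metric on $\E$. Besides \cite[Theorem 1.1]{KS10}, recalled above, we use two results on cocycles.
\begin{itemize}
\item[(I)] \cite[Theorem 3.9]{KS13} If $F$ has one exponent, then it has an isometric flag.
\item[(II)] \cite[Proposition 2.6]{KS10} If $\max_xK_F(x,n)$ grows subexponentially, then any measurable invariant sub-bundle, defined almost everywhere for the measure of maximal entropy, agrees almost everywhere with a H\"older invariant sub-bundle.
\end{itemize}

\subsection{Symbolic coding}\label{coding}
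Markov partitions \cite{Bo} give a H\"older semiconjugacy from a mixing subshift of finite type $(\Sigma,\sigma)$ onto $(\M,f)$, which is an isomorphism for the measures of maximal entropy. We view $\Sigma$ as the space of bi-infinite paths $x=(x_i)$, where the $x_i$ are edges of a finite directed graph. A dot is placed before the edge $x_0$, and $|w|$ is the length of a finite path $w$.

Since $\Sigma$ is totally disconnected, the pull-back of a H\"older bundle with a H\"older metric has a H\"older orthonormal frame. So $F$ lifts to a function $A:\Sigma\to GL(d,\R)$ such that, for some $\theta\in(0,1)$,
$$
\|A(x)-A(y)\|\le C\theta^r\quad\text{if } x_i=y_i \text{ for } |i|<r.
$$
We put $A^n_x=A(\sigma^{n-1}x)\cdots A(x)$. Fixed points of $\sigma^n$ project to fixed points of $f^n$. Hence it suffices to prove the estimates of Section \ref{properties} for $A$, or for any cocycle continuously conjugate to $A$.

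\subsection{Block triangular matrices}\label{triangular}
Given an orthogonal splitting $\R^d=V_0\oplus\dots\oplus V_k$, let $\PP$ be the group of matrices
$$
g=(I+N_1(g)+\dots+N_k(g))\,R(g).
$$
Here the \emph{rotation part} $R(g)$ is orthogonal and block diagonal, and $N_j(g)$ maps each $V_i$ to $V_{i-j}$, with $V_i=0$ for $i<0$. We write $X=N_1$. The map $R$ is a homomorphism, and
\begin{equation}\label{X}
X(gh)=X(g)+R(g)X(h)R(g)^{-1}.
\end{equation}
In particular $\|X(g^{-1})\|=\|X(g)\|\le\|g\|$. The quantity $[g]=\max_j\|N_j(g)\|^{1/j}$ satisfies $[gh]\le[g]+[h]$, since $\|N_j(gh)\|\le\sum_{i=0}^j[g]^i[h]^{j-i}$. Thus for a continuous $\PP$-valued cocycle and $n\ge1$,
\begin{equation}\label{poly}
[(A^n_x)^{\pm1}]\le Cn\quad\text{and}\quad\|A^n_x\|_\pm\le Cn^k.
\end{equation}
Let $\Delta_n$ be conjugation by the matrix equal to $n^iI$ on $V_i$. It preserves $R(g)$ and divides $N_j(g)$ by $n^j$.

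\subsection{Compact groups}
Let $\Gamma$ be a compact connected group of unitary matrices, with the operator norm distance. Its commutator subgroup $S$ is compact, connected, and semisimple or trivial, and every coset of $S$ contains a central element of $\Gamma$. Every element of $S$ is a commutator \cite{Go}. We need a version of the Solovay--Kitaev theorem that does not use inverses.

\begin{lemma}\label{SK}
There are $\eta>0$ and $m_*$ such that if $\Lambda$ is a finite $\eta$-dense subset of a coset $hS$ and $m\ge m_*$, then the products of $m$ elements of $\Lambda$ are $m^{-11}$-dense in $h^mS$.
\end{lemma}

\begin{proof}
Multiplying by a central element, we assume that $h=I$. We may also assume that $S$ is nontrivial. For a probability measure $\mu$ on $S$, let $\operatorname{gap}_r(\mu)=1-\max_\pi\|\int\pi\,d\mu\|$, where $\pi$ runs over the nontrivial irreducible representations with highest weight of norm at most $r$. By Varj\'u's theorem \cite[Theorem 6]{V}, there are $c,r_0$ depending only on $S$ such that $\operatorname{gap}_r(\mu)\ge c\operatorname{gap}_{r_0}(\mu)\log^{-2}r$ for all $\mu$ and all large $r$.

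Let $\mu$ be the image of the Haar measure under a measurable nearest point map $S\to\Lambda$. If $\eta$ is small, then $\operatorname{gap}_{r_0}(\mu)\ge1/2$. Put $\delta=m^{-11}/2$. Take a smooth $\varphi\ge0$ with integral 1, supported in the $\delta$-ball around $I$, with $\|\varphi\|_{C^2}\le m^{C}$. Splitting its Fourier series at weight $r$ gives
$$
\|\mu^{*m}*\varphi-1\|_{L^2}\le Cm^C\big(e^{-cm/\log^2r}+r^{-2}\big).
$$
Let $r$ be a large fixed power of $m$. For large $m$, the right side is then less than the square root of the volume of a $\delta$-ball. So the support of $\mu^{*m}*\varphi$ meets every $\delta$-ball.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{compare}}

The cocycle $Z\mapsto F_xZF_x^{-1}$ on $\operatorname{End}\E$ has iterates of norm $K_F(x,n)$, and $F\oplus(F^{-1})^*$ has iterates of norm $\|F^n_x\|_\pm$. So it suffices to treat the norm.

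Let $a_n=\max_x\|A^n_x\|$. Multiplying $A$ by a constant, we assume that $a_n^{1/n}\to1$. Then $a_n\ge1$ by submultiplicativity. Put
$$
\tilde a_n=\sum_{i=0}^n\theta^{i/2}a_{n-i}.
$$
This sequence is also subexponential. If $x_i=y_i$ for $-r\le i<n+r$, then telescoping gives
\begin{equation}\label{tele}
\|A^n_x-A^n_y\|\le C\sum_{i=0}^{n-1}a_{n-1-i}\,\theta^{r+\min(i,n-1-i)}\,a_i\le C\theta^r\tilde a_n.
\end{equation}
We will prove that
\begin{equation}\label{key}
\tilde a_n\le Ca_n\quad\text{for all }n.
\end{equation}
This implies the proposition. Indeed, fix $r$ so that the right side of \eqref{tele} is at most $a_n/2$, and take $x$ with $\|A^n_x\|=a_n$. By mixing, there are a constant $r'$ and a point $p=\sigma^{n+r'}p$ that agrees with $x$ on $[-r,n+r)$. Then $\|A^n_p\|\ge a_n/2$. Since $A^{\pm1}$ are bounded, $\|A^{n+r'}_p\|\ge ca_{n+r'}$.

To prove \eqref{key} we must show that $a_n$ cannot drop quickly. We first do this in an abstract setting. The use of limits of normalized maximizing products is familiar from the theory of the joint spectral radius.

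\begin{lemma}\label{monotone}
Let $\LL$ be a finite set of bounded operators on a Banach space $\B$. Let $\LL^n$ be the set of products of $n$ of them, and let $b_n=\max_{T\in\LL^n}\|T\|$. Suppose that $b_n\ge1$ for all $n$. Suppose also that, for some $C$ and $\lambda<1$, each $T\in\LL^n$ maps the unit ball into the $C\lambda^n$-neighborhood of a compact set. Then for every $s_0\in(\lambda,1)$ there is $C'$ such that $b_{n-i}\le C's_0^{-i}b_n$ for $0\le i\le n$.
\end{lemma}

\begin{proof}
Choose $N$ so that the images of the unit ball under all $T\in\LL^N$ have a finite cover $\mathcal U$ by sets of diameter less than $s_0^N/4$. For $s\in[s_0,1)$ consider the invariant subspace
$$
\B_s=\{v:\ \sup\nolimits_{n,\,T\in\LL^n}s^{-n}\|Tv\|<\infty\}.
$$

\emph{Step 1.} Let $Z\supset\B_s$ be an invariant subspace such that $\dist(Tv,\B_s)<s_0^N/2$ for all $T\in\LL^N$ and all $v$ in the unit ball of $Z$. We claim that
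\begin{equation}\label{decay}
\|T|_Z\|\le Cs^n\quad\text{for all $n$ and }T\in\LL^n,
\end{equation}
so that $Z=\B_s$. Using $\mathcal U$, we can write each such $Tv$ as $y+v'$, where $y$ belongs to a fixed finite subset of $\B_s$, $v'\in Z$, and $\|v'\|\le\frac34s^N$. Hence the numbers $z_j=s^{-jN}\max_{T\in\LL^{jN}}\|T|_Z\|$ satisfy $z_{j+1}\le C+\frac34z_j$, and the claim follows. In particular, \eqref{decay} holds for $Z=\B_s$.

\emph{Step 2.} Suppose that $\B_{s_1}\subsetneq\dots\subsetneq\B_{s_l}$. By Step 1, for each $j\ge2$ there are $v_j$ in the unit ball of $\B_{s_j}$ and $T_j\in\LL^N$ with $\dist(T_jv_j,\B_{s_{j-1}})\ge s_0^N/2$. No two of the points $T_jv_j$ lie in the same element of $\mathcal U$, so $l$ is bounded. Therefore we can fix $s_0\le s'<s<1$ with $\B_{s'}=\B_s$.

\emph{Step 3.} Let $\beta_n=s^{-n}b_n$, so that $\beta_n\to\infty$. It suffices to show that $\max_{m\le n}\beta_m\le C\beta_n$. If this fails, there are $m_j\le n_j$ with
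$$
\beta_{m_j}=\max_{m\le n_j}\beta_m,\qquad \beta_{n_j}/\beta_{m_j}\to0,\qquad m_j\to\infty.
$$
Since $\beta_{n_j+i}\le\beta_i\beta_{n_j}$ for $i\ge0$, for each fixed $i\in\Z$ and all large $j$ we have $\beta_{m_j+i}\le\beta_{m_j}$. That is,
\begin{equation}\label{window}
b_{m_j+i}\le s^ib_{m_j}.
\end{equation}
Take $T_j\in\LL^{m_j}$ and unit vectors $u_j$ with $\|T_ju_j\|\ge b_{m_j}/2$. Let $v_{j,i}$ be the result of applying the first $m_j-i$ factors of $T_j$ to $u_j/b_{m_j}$. By \eqref{window}, $\|v_{j,i}\|\le s^{-i}$ for large $j$.

Fix $i\ge0$. For each $l$, the vector $v_{j,i}$ is the image of $v_{j,i+l}$ under an element of $\LL^l$. So for large $j$ it lies within $C\lambda^ls^{-i-l}$ of a compact set independent of $j$. As $\lambda<s$, the sequence $(v_{j,i})_j$ is precompact. Pass to a subsequence along which it converges to some $v$ and the last $i$ factors of $T_j$ form a fixed $T'\in\LL^i$. By \eqref{window}, $\|Tv\|\le s^{n-i}$ for all $n\ge0$ and $T\in\LL^n$. Thus $v\in\B_s=\B_{s'}$, and \eqref{decay} for $\B_{s'}$ gives
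$$
1/2\le\|T'v\|\le C(s')^i\|v\|\le C(s'/s)^i.
$$
This is false for large $i$.
\end{proof}

We now represent the cocycle by such operators. As in the theory of transfer operators, we use a space whose elements are distributions in the past and H\"older functions in the future.

For a vertex $a$, let $\Sigma_a^-$ and $\Sigma^+_a$ be the sets of one-sided infinite paths ending and starting at $a$. We give them the metric $d=\nu^r$, where $\nu=\theta^{1/3}$ and $r$ is the number of edges, counted from $a$, before the first disagreement. For Lipschitz $\varphi:\Sigma_a^+\to\R^d$ let $\|\varphi\|=\sup|\varphi|+\operatorname{Lip}\varphi$. Consider the vector space of finite sums of terms $\delta_y\otimes\varphi$, where $y\in\Sigma^-_a$ and $\varphi$ is Lipschitz on $\Sigma_a^+$ for some $a$. We call the elements
$$
\delta_y\otimes\varphi\quad\text{and}\quad\frac{\delta_y-\delta_{y'}}{d(y,y')}\otimes\varphi,\qquad\|\varphi\|\le1,
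$$
\emph{atoms}. Take the largest seminorm that is at most 1 on all atoms, and let $\B$ be the associated Banach space. Its unit ball is the closed convex hull of the atoms. For each $a$, the seminorm $\sum\delta_{y_j}\otimes\varphi_j\mapsto\|\sum_{y_j\in\Sigma_a^-}\varphi_j\|$ is at most 1 on atoms. Hence $\|\delta_y\otimes\varphi\|=\|\varphi\|$.

For a path $w$ of length $n$ from $a$ to $a'$ and $y\in\Sigma^-_a$, define
$$
L_w(\delta_y\otimes\varphi)=\delta_{yw}\otimes\Phi_y\,\varphi(w\,\cdot),\quad\text{where }\ \Phi_y(z)=A^n_{y.wz},\ z\in\Sigma^+_{a'}.
$$
Let $L_w$ vanish on terms based at other vertices. Then $L_{w'}L_w=L_{ww'}$ if $ww'$ is a path, and $L_{w'}L_w=0$ otherwise. Let $\LL=\{L_w:|w|=1\}$.

By \eqref{tele}, $\|\Phi_y(z)-\Phi_{y'}(z')\|\le C\tilde a_n\max\{d(y,y'),d(z,z')\}^3$. So the mixed second difference of $\Phi$ is at most $C\tilde a_n\min\{d(y,y'),d(z,z')\}^3$. It follows that both $\Psi=\Phi_y$ and $\Psi=(\Phi_y-\Phi_{y'})/d(y,y')$ satisfy
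\begin{equation}\label{Psi}
\|\Psi(z)\|\le C\tilde a_n,\qquad\|\Psi(z)-\Psi(z')\|\le C\tilde a_n\,d(z,z')^2.
\end{equation}
The set $\mathcal K$ of $\R^d$-valued functions satisfying \eqref{Psi} is convex, and it is compact in the Lipschitz norm.

The image under $L_w$ of an atom of the second kind is
$$
\frac{\delta_{yw}-\delta_{y'w}}{d(y,y')}\otimes\Phi_y\,\varphi(w\,\cdot)\;+\;\delta_{y'w}\otimes\Psi\,\varphi(w\,\cdot).
$$
The first term has norm at most $C\nu^n\tilde a_n$. In the second term we replace $y'$ by a fixed $y_0$, and $\varphi(w\,\cdot)$ by one of its values. This makes an error of at most $C\nu^n\tilde a_n$ and yields an element of $\delta_{y_0w}\otimes\mathcal K$. Atoms of the first kind are treated like the second term. So $L_w$ maps the unit ball into the $C\nu^n\tilde a_n$-neighborhood of the compact convex set $\delta_{y_0w}\otimes\mathcal K$. In particular $b_n\le C\tilde a_n$. Taking constant $\varphi$ shows that $b_n\ge a_n\ge1$.

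Thus Lemma \ref{monotone} applies with any $\lambda\in(\nu,1)$. For $s_0\in(\lambda,1)$ it gives $a_{n-i}\le Cs_0^{-i}\tilde a_n$. Since $\theta^{1/2}<s_0$, there is $i_0$ independent of $n$ such that the terms with $i>i_0$ contribute at most half of the sum $\tilde a_n$. The remaining terms are at most $Ca_n$, because $A^{-1}$ is bounded. This proves \eqref{key}. \qed

\subsection{A normal form for cocycles with one exponent}

Suppose that $F$ has one exponent and depth $k\ge1$. Among the isometric flags \eqref{flag} with this $k$, choose one with the largest $\sum_i\dim\E^i$. Replacing $F$ by $\phi F$ does not change the distortion. In a frame adapted to the flag, the lift $A$ then takes values in $\PP$. In this subsection we use only that $A$ is H\"older and $\PP$-valued, and that the graph is strongly connected.

Fix a vertex $o$. A \emph{loop} is a finite path from $o$ to $o$. Fix a nonempty loop $q$. If $A$ depends only on the future $x_0x_1\dots$, then for a finite path $w$ followed by an infinite path $y$ we write
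$$
A(w|y)=A^{|w|}_{wy},\quad\text{so that}\quad A(ww'|y)=A(w'|y)\,A(w|w'y).
$$
For a loop $w$ we put $g(w)=A(w|q^\infty)$, and we set $Q=g(q)$. If $y$ and $y'$ start at the end of $w$ and share the first $r\ge0$ edges, then
\begin{equation}\label{J}
A(w|y)=J\,A(w|y'),\quad\text{where } J\in\PP\text{ and }\|J-I\|\le C\theta^r.
\end{equation}
Indeed, add the edges of $w$ one at a time, starting from the last. By \eqref{poly}, the $i$-th step changes $J$ by at most $Ci^{2k}\theta^{r+i}$.

The next lemma combines Sinai's reduction to one-sided functions (see \cite{Bo}) with the transitivity group construction of Brin \cite{Br} and Parry \cite{P}.

\begin{lemma}\label{normal}
After a H\"older conjugacy with values in $\PP$, which may change $\theta$, the cocycle $A$ depends only on the future and has the following properties.
\begin{itemize}
\item[(i)] $g(qw)=g(w)Q$ for every loop $w$.
\item[(ii)] The closure $G$ of $\{R(g(w)):w\text{ is a loop}\}$ is a group, and $R(A(x))\in G$ for all $x$.
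\item[(iii)] For all $x$ and $n\ge1$ there is a loop $u$ with $|u|=n+O(1)$ and $g(u)=hA^n_x$, where $h$ lies in a fixed bounded subset of $\PP$ and $R(h)\in G$.
\end{itemize}
Moreover, $G$ is contained in the closed group generated by the rotation parts of the original cocycle.
\end{lemma}

\begin{proof}
For points $x,y$ with the same future, respectively the same past, let
$$
H^s_{x,y}=\lim_{n\to\infty}(A^n_y)^{-1}A^n_x,\qquad
H^u_{x,y}=\lim_{n\to\infty}A^n_{\sigma^{-n}y}(A^n_{\sigma^{-n}x})^{-1}.
$$
By \eqref{poly}, the convergence is exponential. The $n$-th terms change by an exponentially small amount if $x$ and $y$ are altered outside $[-2n,2n]$. So the limits are H\"older in $(x,y)$.

For each vertex $a$ fix a path $\tau_a$ from $o$ to $a$, with $\tau_o$ empty, and let $\bar q=\dots qq.qq\dots$ If $x_0$ starts at $a$, put
$$
z=\dots qq.\tau_ax_0x_1\dots,\qquad\hat x=\sigma^{|\tau_a|}z,\qquad
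P(x)=H^s_{\hat x,x}\,A^{|\tau_a|}_z\,H^u_{\bar q,z}.
$$
The conjugate cocycle
$$
P(\sigma x)^{-1}A(x)P(x)=P(\widehat{\sigma x})^{-1}H^s_{\sigma\hat x,\widehat{\sigma x}}\,A(\hat x)P(\hat x)
$$
depends only on the future, and we denote it by $A$ from now on. The last assertion of the lemma is clear from the formula for $P$. Evaluating at points with past $\dots qq$, we find that $A(\tau_a|y)=I$, and that $A(q|y)$ does not depend on $y$. This gives (i).

By (i) and \eqref{J}, $g(wq^Lw')=g(w')Q^LJg(w)$, where $J\to I$ as $L\to\infty$. Also $R(Q)^L\to I$ along a subsequence. So $G$ is a closed subsemigroup of a compact group, and hence a group. If $e$ is an edge from $a$ to $a'$ and $w$ is a path from $a'$ to $o$, then $A(ewq^\infty)=g(\tau_{a'}w)^{-1}g(\tau_aew)$. The paths $ewq^\infty$ are dense, so (ii) follows.

For (iii), let $w=x_0\dots x_{n-1}$ start at $a$, and take $u=\tau_aw\tau'$, where $\tau'$ is a path of bounded length ending at $o$. Then $g(u)=A(\tau'|q^\infty)JA^n_x$ by \eqref{J}.
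\end{proof}

We call a loop \emph{$L$-padded} if it begins with $q^L$. Since right translations of $G$ are isometries, (i) and (ii) give the following fact.
\begin{itemize}
\item[($*$)] For each $\e>0$ there is a finite set of loops $\kappa$ such that, for every $L$, the elements $R(g(q^L\kappa))$ are $\e$-dense in $G$.
\end{itemize}
To match the order of matrix multiplication, we write $w_1*\dots*w_m$ for the loop $w_m\dots w_1$. If all $w_i$ are $L$-padded and $w=w_1*\dots*w_m$, then \eqref{J} yields
\begin{equation}\label{concat}
g(w)=g(w_1)J_2\,g(w_2)\cdots J_m\,g(w_m),\qquad A(w|w^\infty)=J_1\,g(w).
\end{equation}
Here $\|J_i-I\|\le C\theta^L$ and $R(J_i)\in G$. For $i\ge2$ the matrix $J_i$ depends only on $w_1,\dots,w_i$. This allows us to join loops so that their shears point in prescribed directions.

\begin{lemma}\label{repeat}
For each $\e>0$ there is $C_\e$ with the following property. For any loops $u_1,\dots,u_m$ and any $T_1,\dots,T_m\in G$ there is a loop $w$ such that
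$$
0\le|w|-\sum|u_j|\le C_\e m\quad\text{and}\quad g(w)=Z_1\cdots Z_m\,R(g(w)).
$$
Here $Z_j\in\PP$, $R(Z_j)=I$, $[Z_j]\le C|u_j|+C_\e$, and
$$
\|X(Z_j)-T_j'X(g(u_j))(T_j')^{-1}\|\le C_\e
$$
for some $T_j'\in G$ with $\|T'_j-T_j\|\le\e$.
\end{lemma}

\begin{proof}
Fix $L$ so that $\|J_i-I\|\le\e/3$ in \eqref{concat}. Take
$$
w=\kappa_1*(q^Lu_1)*\dots*\kappa_m*(q^Lu_m),
$$
where each $\kappa_j$ is one of the $L$-padded loops given by ($*$) for $\e/3$. Then $g(w)=h_1\cdots h_m$, where $h_j$ has the form $Jg(\kappa_j)J'g(u_j)Q^L$. Put $R_j=R(h_1\cdots h_j)$ and $R_0=I$. We choose $\kappa_j$ inductively so that $R_{j-1}R(g(\kappa_j))$ is within $\e/3$ of $T_j$. By \eqref{X}, the matrices $Z_j=R_{j-1}h_jR_j^{-1}$ and $T_j'=R_{j-1}R(Jg(\kappa_j)J')$ are as required.
\end{proof}

\subsection{Proof of Proposition \ref{degree}}

The case $k=0$ is trivial, and the upper bound follows from \eqref{poly}. Let $k\ge1$, and let $A$ be in the normal form above. Denote by $\V$ the set of all limits of sequences
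$$
|u_j|^{-1}\,T_jX(g(u_j))T_j^{-1},\qquad T_j\in G,\quad u_j\text{ loops},\quad|u_j|\to\infty.
$$
Such sequences are bounded by \eqref{poly}. The set $\V$ is invariant under conjugation by $G$.

\begin{lemma}\label{nondeg}
For $1\le i\le k$, the space $Y=\{v\in V_i:\xi v=0\text{ for all }\xi\in\V\}$ is zero.
\end{lemma}

\begin{proof}
The space $Y$ is $G$-invariant. Apply Lemma \ref{repeat} with $\e=1/4$, all $u_j$ equal to a given nonempty loop $u$, and all $T_j=I$. Since $X(g(w))=\sum X(Z_j)$, we obtain
$$
\|X(g(w))|_Y\|\ge m\big(\tfrac12\|X(g(u))|_Y\|-C_\e\big),\qquad m\le|w|\le m(|u|+C_\e).
$$
Let $m\to\infty$. As all elements of $\V$ vanish on $Y$, we conclude that $\|X(g(u))|_Y\|\le2C_\e$. By Lemma \ref{normal}(iii), $X(A^n_x)|_Y$ is bounded uniformly in $x$ and $n$.

The space $V'=V_0\oplus\dots\oplus V_{i-1}\oplus Y$ is $A$-invariant. We have just shown that the maps induced by $A^n_x$ on $V'/(V_0\oplus\dots\oplus V_{i-2})$ are uniformly bounded, and hence so are their inverses. The coding is one-to-one almost everywhere, so $V'$ defines a measurable invariant sub-bundle of $\E$. By (II) it agrees almost everywhere with a H\"older invariant sub-bundle $\E'$, and $\E^{i-1}\subset\E'\subset\E^i$. The bounds on $\E'/\E^{i-2}$ hold everywhere by continuity.

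By \cite[Theorem 1.1]{KS10}, $F$ preserves a H\"older metric on $\E'/\E^{i-2}$. It also preserves one on $\E^i/\E'$, which is a quotient of $\E^i/\E^{i-1}$. If $Y\ne0$, then replacing $\E^{i-1}$ by $\E'$ gives an isometric flag that is either shorter or has a larger sum of dimensions. This contradicts the choice of the flag.
\end{proof}

Applying the lemma for $i=k,k-1,\dots,1$, we find $\xi_1,\dots,\xi_k\in\V$ with $\xi_1\cdots\xi_k\ne0$. Put $\xi_{2k+1-i}=\xi_i$ for $1\le i\le k$, and let
$$
U(t)=e^{t_1\xi_1}\cdots e^{t_{2k}\xi_{2k}}.
$$
Both $N_k(U(t))$ and $N_k(U(t)^{-1})$ are homogeneous polynomials in $t$. They are nonzero, since the coefficient of $t_1\cdots t_k$ in the first and that of $t_{k+1}\cdots t_{2k}$ in the second equal $\pm\xi_1\cdots\xi_k$. We fix $t$ with $t_i>0$ and $\sum t_i=1$ at which neither vanishes.

Given $\e>0$, choose loops $u^{(i)}$ and $T^{(i)}\in G$ such that $|u^{(i)}|\ge C_\e/\e$ and $|u^{(i)}|^{-1}T^{(i)}X(g(u^{(i)}))(T^{(i)})^{-1}$ is within $\e$ of $\xi_i$. For large $n$, apply Lemma~\ref{repeat} to the list in which the pair $(u^{(i)},T^{(i)})$ is repeated $\lfloor t_in/|u^{(i)}|\rfloor$ times, for $i=1,\dots,2k$ in turn. The resulting loop satisfies $\big||w|-n\big|\le\e n$. For $j$ in the $i$-th group,
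$$
\Delta_n(Z_j)=I+\frac{|u^{(i)}|}{n}\big(\xi_i+O(\e)\big)+O_\e(n^{-2}).
$$
Multiplying these, we get $\Delta_n(Z_1\cdots Z_m)=U(t)+O(\e)$ for all large $n$, with a constant independent of $\e$.

For $x=wq^\infty$ we have $A^n_x=h\,g(w)$, where $[h]=O(\e n)$ by \eqref{poly}. Hence
$$
\Delta_n(A^n_x)=R(h)\,\big(U(t)+O(\e)\big)\,R(g(w)).
$$
If $\e$ is small enough, the blocks $V_k\to V_0$ of this matrix and of its inverse are bounded away from zero. So $\|A^n_x\|\ge cn^k$ and $\|(A^n_x)^{-1}\|\ge cn^k$ for all large $n$. \qed

\subsection{Proof of Proposition \ref{resonance}}

By Lemma \ref{nondeg}, $\V\ne\{0\}$. By Lemma \ref{normal}(iii), this is equivalent to
\begin{equation}\label{drift}
\limsup_{n\to\infty}\;n^{-1}\max_x\|X(A^n_x)\|>0.
\end{equation}

\emph{Reduction to a connected group.} Suppose that $G$ differs from its identity component $G^0$. The function $R(A(x))G^0$ is locally constant, so the extension of $\Sigma$ by $G/G^0$ that it defines is a subshift of finite type. Any transitive component of this extension projects onto $\Sigma$. We lift $A$ to such a component and conjugate it by coset representatives, so that its rotation parts lie in $G^0$. Then we apply Lemma \ref{normal} again and obtain a smaller group. A decreasing chain of compact Lie groups stabilizes, so after finitely many steps $G$ is connected. These operations preserve \eqref{drift}, and it suffices to find the required periodic points for the new cocycle.

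\vskip.1cm
\emph{An affine representation.} The group $G$ acts by conjugation on the complexified space of matrices that map each $V_i$ to $V_{i-1}$. This action is unitary for the Hilbert--Schmidt norm. Choose an irreducible invariant subspace $W$ onto which some element of $\V$ has a nonzero orthogonal projection. For $g\in\PP$ with $R(g)\in G$, let $\rho(g)$ be the action of $R(g)$ on $W$, and let $b(g)$ be the projection of $X(g)$ to $W$. By \eqref{X},
\begin{equation}\label{affine}
b(gh)=b(g)+\rho(g)b(h).
\end{equation}
It suffices to find, for infinitely many $n$, points $p=\sigma^np$ with
\begin{equation}\label{goal}
|b(A^n_p)|\ge cn\quad\text{and}\quad\|\rho(A^n_p)-I\|\le C/n.
\end{equation}
Indeed, let $g=A^n_p$ and $j=\lfloor n/(2C)\rfloor$. Then $\|\rho(g)^i-I\|\le1/2$ for $0\le i<j$, and so
$$
|b(g^j)|=\Big|\sum_{i<j}\rho(g)^ib(g)\Big|\ge jcn/2.
$$
Thus $\|X(g^j)\|=\|X(g^{-j})\|\ge c'n^2$, and $\|g^j\|\cdot\|g^{-j}\|\ge(c')^2n^4$.

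Let $\Gamma=\rho(G)$, and let $S$ be its commutator subgroup. By Schur's lemma the center of $\Gamma$ consists of scalars, so $\Gamma/S$ is trivial or a circle. We identify it with $\{0\}$ or with $\T=\R/\Z$, and denote by $\a(g)\in\T$ the class of $\rho(g)$. With $|\cdot|_\T$ the distance to $0$, we have
\begin{equation}\label{coset}
\dist(I,\rho(g)S)\le C|\a(g)|_\T.
\end{equation}
For a loop $w$ we write $\rho(w)$, $b(w)$, $\a(w)$ for the values at $g(w)$. By \eqref{poly}, $|b(w)|\le C_0|w|$.

Let $M$ be a large integer and $L=\lceil\sqrt M\,\rceil$. From now on ``padded'' means $L$-padded, and ``negligible'' means $O(M^{-j})$ for every fixed $j$. Suppose that we join $O(M^2)$ padded loops of total length $O(M^3)$. By \eqref{concat} and \eqref{affine}, omitting the factors $J_i$ changes $\rho$, $b$, and $\a$ by negligible amounts.

The next lemma reduces \eqref{goal} to a problem on the circle. The idea is that rearranging padded loops has a negligible effect on $\a$, but gives control of $b$ and of the position of $\rho$ in its coset.

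\begin{lemma}\label{rearrange}
For each $C_1\ge1$ there are $c,C>0$ such that for every large $M$ there is a padded loop $B$, with $M\le|B|\le CM$, that has the following property. Let $M\le m\le M^2$, and let $v$ be empty or a padded loop with $|v|\le C_1mM$. Then for $n=m|B|+|v|$ there is $p=\sigma^np$ such that
$$
|b(A^n_p)|\ge cn\quad\text{and}\quad\|\rho(A^n_p)-I\|\le C\,|m\a(B)+\a(v)|_\T+M^{-10}.
$$
\end{lemma}

\begin{proof}
We use three kinds of loops.

First, take $\xi\in\V$ with nonzero projection to $W$. Apply Lemma \ref{repeat}, with a small fixed $\e$, to copies of one pair $(u_1,T_1)$ that approximates $\xi$ and has $|u_1|\ge C_\e/\e$. Then pad the result. This gives $c_0>0$ such that, for any fixed $D\ge1$ and all large $M$, there is a padded loop $u$ with
$$
DM\le|u|\le2DM\quad\text{and}\quad|b(u)|\ge c_0DM.
$$
We fix $D\ge1$ with $c_0D\ge6C_0C_1$.

Second, by ($*$) there are padded loops $\kappa_1,\dots,\kappa_r$ of length $O(L)$ such that the $\rho(\kappa_i)$ are $\frac14$-dense in $\Gamma$. Here $r$ does not depend on $M$.

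Third, let $\eta$ be as in Lemma \ref{SK}, and fix an $\eta/4$-dense set $s_1,\dots,s_l$ in $S$. Write $s_j=z_jy_jx_j$, where $x_j,y_j\in S$ and $z_j=(x_jy_j)^{-1}$. The product $\prod_jz_jx_jy_j$ equals $I$, and it becomes $s_j$ if $x_j$ and $y_j$ are interchanged for one index $j$. By ($*$), we can approximate these $3l$ elements, with any precision independent of $M$, by the values of $\rho$ on padded loops of length $O(L)$. Let $e_j$ be the result of joining these $3l$ loops in the order corresponding to $s_j$, and let $\lambda_j$ be the product of their values of $\rho$ in that order. All $e_j$ have the same length, and $\rho(e_j)-\lambda_j$ is negligible. Since $\Gamma/S$ is abelian, all $\lambda_j$ lie in one coset of $S$. If the precision is high enough, they are $\eta$-dense in this coset.

We set $B=u*\kappa_1*\dots*\kappa_r*e_1$. Given $m$ and $v$, we build a loop $w$ by joining the following, in this order:
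\begin{enumerate}
\item $m$ pairs $\kappa_i*u$, where each $\kappa_i$ is chosen so that the accumulated value of $\rho$ before the next copy of $u$ is within $1/2$ of $I$;
\item further copies of $\kappa_1,\dots,\kappa_r$, so that each is used exactly $m$ times in all;
\item the loop $v$;
\item $m$ loops from the set $\{e_1,\dots,e_l\}$.
\end{enumerate}
Then $|w|=n$. For any choice in (4), $\a(w)$ equals $m\a(B)+\a(v)$ up to a negligible error. By Lemma \ref{SK} and \eqref{coset}, we can make this choice so that
$$
\|\rho(w)-I\|\le C|m\a(B)+\a(v)|_\T+2M^{-11}.
$$
By \eqref{affine}, the copies of $u$ contribute to $b(w)$ a vector of length at least $m|b(u)|/2\ge3C_0C_1mM$. All other loops contribute at most $C_0C_1mM+O(mL)$. Hence $|b(w)|\ge cn$. By \eqref{concat}, the periodic point $p=w^\infty$ is as required.
\end{proof}

In the lemma $mM\le n\le CmM\le CM^3$. So to obtain \eqref{goal} it remains to find, for a fixed $C_1$ and arbitrarily large $M$, admissible $m$ and $v$ with
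\begin{equation}\label{circle}
|m\a(B)+\a(v)|_\T\le C/(mM).
\end{equation}
For a nonempty loop $z$ let $\omega(z)=\a(A(z|z^\infty))$. Put $l=\lceil M/|z|\rceil$ and $v_i=q^Lz^{l+i}$ for $i\ge0$. By Lemma \ref{normal}(i) and \eqref{J},
$$
g(v_i)=g(z^l)\,J\,A(z|z^\infty)^i\,Q^L,\qquad\|J-I\|\le C\theta^M.
$$
Therefore, uniformly in $z$ and $i$,
\begin{equation}\label{progression}
\a(v_i)=\a(v_0)+i\,\omega(z)+O(\theta^M).
\end{equation}
At least one of the following three cases occurs.

\vskip.1cm
\emph{Case 1: $\omega(z)$ is irrational for some loop $z$.} Let $N$ be a large denominator of a continued fraction convergent of $\omega(z)$. The points $i\omega(z)$, $0\le i<N$, are $2/N$-dense in $\T$. Take $m=M=\lceil\sqrt N\,\rceil$ and $C_1=|z|+1$. Then $|v_i|\le C_1mM$ for $i<N$. By \eqref{progression}, one of these loops $v=v_i$ satisfies \eqref{circle}.

\vskip.1cm
\emph{Case 2: there are arbitrarily long loops $z$ for which $\omega(z)$ has finite order at least $|z|$.} For such a loop $z$, let $M$ be the order of $\omega(z)$, and let $C_1=4$. Put $\gamma=\a(B)+\a(v_0)$. By Dirichlet's theorem there is $1\le m_0\le M^2$ with $|m_0M\gamma|_\T\le M^{-2}$. Let $m$ be the least multiple of $m_0$ with $m\ge M$. Either $m=m_0$, or $m<2M$ and $m/m_0\le M$. In both cases $m\le M^2$ and $|mM\gamma|_\T\le2/m$.

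So $m\gamma$ lies within $2/(mM)$ of the subgroup of order $M$ in $\T$. This subgroup is generated by $\omega(z)$. Hence $|m\gamma+i\omega(z)|_\T\le2/(mM)$ for some $0\le i<M$. The loop $v=v_0^{m-1}v_i$ has length at most $3mM+M^2\le4mM$. It satisfies \eqref{circle} by \eqref{concat} and \eqref{progression}.

\vskip.1cm
\emph{Case 3: $\omega(z)$ has order less than $|z|$ for all sufficiently long loops $z$.} Take $C_1=1$, any large $M$, and empty $v$. The order of $\omega(B)$ is at most $CM$, so it has a multiple $m\in[M,M^2]$. Since $B$ is padded, $\a(B)-\omega(B)$ is negligible. Thus $m\a(B)$ is negligible, and \eqref{circle} holds. \qed

\subsection{Proof of Theorem \ref{growth}}

The first statement is contained in Proposition \ref{compare}. If $F$ has an isometric flag, then it has one exponent, and Proposition \ref{degree} applies. Otherwise, by (I), some periodic return map has eigenvalues of different moduli. Then $\max_xK_F(x,n)\ge ce^{\gamma n}$ for some $\gamma>0$. \qed

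\subsection{Proof of Theorem \ref{main}}

Clearly (a) implies (b) and (d). Condition (d) implies (c) with $C_{per}(p)=(\|C_p\|\cdot\|C_p^{-1}\|)^2$. By Theorem \ref{growth}, (b) implies that $F$ has depth zero, which is (a).

Assume (c). Then $F$ has one exponent. If its depth is positive, Proposition~\ref{resonance} gives points $p=f^np$, for arbitrarily large $n$, with
$$
C_{per}(p)\ge cn^4\ge cn_p^4.
$$
Each $C_{per}(p)$ is finite, and there are finitely many points of each period. So $n_p\to\infty$ along these points, which contradicts (c).

For the second part, an isometric cocycle satisfies (b$'$) and (d$'$), and (d$'$) implies (c$'$). Since $K_F(x,n)\le\|F^n_x\|_\pm^2$, each of (b$'$) and (c$'$) implies (a). Let $a(x)$ be the norm of $F_x$ in a H\"older metric in which $F$ is conformal. Suppose that the product of $a$ over some periodic orbit is not 1. Then $\|F^n_x\|_\pm$ grows exponentially on this orbit. This contradicts (c$'$) directly, and it contradicts (b$'$) by Proposition \ref{compare}. So by the Liv\v{s}ic theorem $a(x)=\varphi(fx)/\varphi(x)$ for a positive H\"older function $\varphi$. Dividing the norm on $\E_x$ by $\varphi(x)$ makes $F$ isometric. \qed

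\subsection{Proof of Corollary \ref{rigidity}}

Let $r_i$ be the distinct moduli of the eigenvalues of $B$, and let $\R^d=\bigoplus E_i$ be the corresponding splitting. Each $r_i^{-1}B|_{E_i}$ is orthogonal in a suitable inner product. The Lyapunov exponents of $F$ are the same at all periodic points. By the theorem of DeWitt and Gogolev \cite{DG}, $F$ has a dominated, and hence H\"older, invariant splitting $\E=\bigoplus\E_i$ in which $\E_i$ carries the exponent $\log r_i$; see \cite[Section 3.2]{KS26}. The map $C_p$ sends $E_i$ onto the fiber of $\E_i$ at $p$. So $r_i^{-1}F|_{\E_i}$ satisfies (d$'$), and it is isometric in a H\"older metric.

Conjugate orthogonal maps are conjugate by an isometry. Thus the maps $C_p$ can be replaced by conjugacies that are uniformly bounded together with their inverses. The bounded case \cite[Theorem 1.6(ii)]{KS26} completes the proof. \qed

\subsection{Proof of Proposition \ref{example}}

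Let $d=3$ and identify $\R^3$ with $\C\times\R$. Let $\zeta=e^{2\pi i\sqrt2}$, so that $|\zeta^n-1|\ge c/n$ for $n\ge1$. Take a non-periodic point $y$ homoclinic to a periodic orbit $\mathcal O$. Choose a smooth function $\beta:\M\to\C$ that is nonzero at $y$ and vanishes on $\mathcal O$ and at all $f^jy$, $j\ne0$. Define
$$
F_x(z,t)=(\zeta z+t\beta(x),\,t),\qquad B(z,t)=(\zeta z,\,t).
$$
Then $F^n_x(z,t)=(\zeta^nz+t\beta_n(x),t)$ with $|\beta_n(x)|\le Cn$, so $\|F^n_x\|_\pm=O(n)$.

For a periodic point $p$ and $n=n_p$, put $z_p=\beta_n(p)/(1-\zeta^n)$ and $D=1+|z_p|\le Cn^2$. The map
$$
C_p(z,t)=(z+tz_p/D,\;t/D)
$$
satisfies $F^n_pC_p=C_pB^n$, $\|C_p\|\le2$, and $\|C_p^{-1}\|\le2D$.

Suppose that $F$ is conformal in a continuous metric. The orthogonal complement of the invariant plane $\C\times\{0\}$ is then an invariant line field. It is spanned by vectors $(s(x),1)$, where $s$ is continuous and $s(fx)=\zeta s(x)+\beta(x)$. Since $\zeta$ is not a root of unity, $s=0$ on $\mathcal O$. The sequence $|s(f^jy)|$ is constant for $j\le0$ and constant for $j\ge1$, and it tends to $0$ as $j\to\pm\infty$. Thus $s(y)=s(fy)=0$, which contradicts $\beta(y)\ne0$.

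For $d>3$ we take direct sums with the identity on $\R^{d-3}$. \qed

\begin{thebibliography}{KS26}

\bibitem[Bo]{Bo} R. Bowen. \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms.} Lecture Notes in Math. 470, Springer, 1975.

\bibitem[BF]{BF} E. Breuillard, K. Fujiwara. \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth.} Ann. Inst. Fourier 71 (2021); arXiv:1804.00748.

\bibitem[Br]{Br} M. Brin. \emph{Topological transitivity of one class of dynamical systems and flows of frames on manifolds of negative curvature.} Funct. Anal. Appl. 9 (1975).

\bibitem[DG]{DG} J. DeWitt, A. Gogolev. \emph{Dominated splitting from constant periodic data and global rigidity of Anosov automorphisms.} Geom. Funct. Anal. 34 (2024).

\bibitem[GKS]{GKS} A. Gogolev, B. Kalinin, V. Sadovskaya. \emph{Local rigidity for Anosov automorphisms} (with an appendix by R. de la Llave). Math. Res. Lett. 18 (2011).

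\bibitem[Go]{Go} M. Got\^o. \emph{A theorem on compact semi-simple groups.} J. Math. Soc. Japan 1 (1949).

\bibitem[K]{K} B. Kalinin. \emph{Liv\v{s}ic theorem for matrix cocycles.} Ann. of Math. 173 (2011).

\bibitem[KS10]{KS10} B. Kalinin, V. Sadovskaya. \emph{Linear cocycles over hyperbolic systems and criteria of conformality.} J. Mod. Dyn. 4 (2010); arXiv:1008.2563.

\bibitem[KS13]{KS13} B. Kalinin, V. Sadovskaya. \emph{Cocycles with one exponent over partially hyperbolic systems.} Geom. Dedicata 167 (2013); arXiv:1111.3400.

\bibitem[KSa]{KSa} B. Kalinin, V. Sadovskaya. \emph{Periodic approximation of Lyapunov exponents for Banach cocycles.} arXiv:1608.05757.

\bibitem[KSb]{KSb} B. Kalinin, V. Sadovskaya. \emph{Boundedness, compactness, and invariant norms for Banach cocycles over hyperbolic systems.} arXiv:1608.05758.

\bibitem[KS26]{KS26} B. Kalinin, V. Sadovskaya. \emph{Periodic data rigidity for cocycles and hyperbolic automorphisms.} arXiv:2604.13401.

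\bibitem[MV]{MV} I. D. Morris, J. Varney. \emph{A note on the marginal instability rates of two-dimensional linear cocycles.} arXiv:2301.05152.

\bibitem[P]{P} W. Parry. \emph{The Liv\v{s}ic periodic point theorem for non-abelian cocycles.} Ergodic Theory Dynam. Systems 19 (1999).

\bibitem[V]{V} P. P. Varj\'u. \emph{Random walks in compact groups.} Doc. Math. 18 (2013); arXiv:1209.1745.

\bibitem[VM]{VM} J. Varney, I. D. Morris. \emph{On marginal growth rates of matrix products.} arXiv:2209.00449.

\end{thebibliography}

\end{document}
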